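\documentclass[11pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}[lemma]{Corollary}
\newtheorem{conj}{Conjecture}
\renewcommand{\theconj}{\Alph{conj}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\def\R{\mathbb R}
\def\Z{\mathbb Z}
\def\F{\mathbb F}

\title{Distinct multiples and arithmetic Kakeya}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In 1980, Erd\H{o}s and Pomerance conjectured that every interval $(m,m+n^{1+o(1)}]$ contains distinct multiples of $1,\ldots,n$. This was known for $m$ polynomial in $n$. We prove it for all $m\le \exp(n^{o(1)})$.

The full conjecture remains open. We show that extending our range to $m\le\exp(n^c)$, for any $c>0$, is equivalent both to the full conjecture and to Bourgain's arithmetic Kakeya conjecture. We also solve the analogous problem in $\F_q[t]$ when $q$ is large.
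\end{abstract}

\maketitle

\section{Introduction}

How long must an interval be before it contains pairwise distinct integers $a_1,\ldots,a_n$ with $d\mid a_d$ for every $d$? For an integer $m\ge0$, let $f(n,m)$ be the least $H$ for which $(m,m+H]$ has this property, and put $F(n)=\max_m f(n,m)$. We call $m$ the \emph{height} of the interval. A greedy choice gives $F(n)\le n^2$. Erd\H{o}s and Pomerance \cite{EP} proved that $F(n)\lesssim n^{3/2}$ and proposed the following (see also \cite{Erdos} and \cite[Problem 711]{Bloom}).

\begin{conj}\label{conj:EP}
We have $F(n)=n^{1+o(1)}$.
\end{conj}

Lower bounds for $F(n)$ were recently obtained by van Doorn \cite{vD} and Kominers \cite{Kominers}. Chen and Korsky \cite{CK} then showed that $F(n)\ge n\exp(c\log n/\log\log n)$ and lowered the exponent $3/2$. To our knowledge the best exponent at present is $4/3$. For restricted heights, Kominers \cite{Kominers} proved that $f(n,m)\le n^{1+o(1)}$ when $m$ is bounded by a fixed power of $n$. The function $f(n,m)$ is periodic in $m$ with period $\operatorname{lcm}(1,\ldots,n)=e^{(1+o(1))n}$, so the conjecture concerns heights up to exponential.

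We do not prove Conjecture \ref{conj:EP}, and we do not improve the exponent for $F(n)$ itself. Our first result extends the range of heights in which the conjecture holds.

\begin{theorem}\label{thm:height}
Fix $0<\sigma<1$. Then, uniformly for $m\le\exp\big(n^{\sigma^2/(1-\sigma)}\big)$,
\[
f(n,m)\le n^{1+\sigma+o(1)}.
\]
In particular, $f(n,m)\le n^{1+o(1)}$ whenever $m\le\exp(n^{o(1)})$.
\end{theorem}

For example, the exponent is smaller than $4/3$ at all heights up to $\exp(n^c)$ with $c<1/6$. At low heights a sieve gives a more precise estimate.

\begin{theorem}\label{thm:sieve}
Let $n\ge2$ and $m\ge0$, and define $\lambda$ by $m+n^2=n^\lambda$. Then
\[
f(n,m)\lesssim n\exp\sqrt{8\log n\cdot\log(e\lambda)}.
\]
\end{theorem}

At polynomial heights this reads $f(n,m)\le n\exp(O(\sqrt{\log n}))$. The loss is much smaller than the maximal order of the divisor function, and by the lower bound in \cite{CK} such an estimate cannot hold at all heights.

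Our next result identifies the obstacle to going beyond Theorem \ref{thm:height}. Let $K_k(N)$ be the least size of a set of integers which contains a $k$-term arithmetic progression with difference $d$ for each $d=1,\ldots,N$. The following conjecture goes back to Bourgain \cite{Bourgain}. It is a weak form of the arithmetic Kakeya conjecture of Katz and Tao \cite{KT}, in which $k$ is a large constant; see Green and Ruzsa \cite{GR}.

\begin{conj}\label{conj:AK}
For every fixed $\eta>0$ we have $K_{\lceil N^\eta\rceil}(N)\ge N^{1-o(1)}$.
\end{conj}

Three related functions enter the statement. Let $h(n)$ be defined like $F(n)$, except that only the primes up to $n$ have to receive distinct multiples \cite{EP}. Following Erd\H{o}s and Sur\'anyi \cite{ES}, let $g(N)$ be the least integer $g$ such that, for all positive integers $d_1<\cdots<d_N$, any $gd_N$ consecutive integers contain distinct multiples of $d_1,\ldots,d_N$. Following Gilboa and Pinchasi \cite{GP}, let $u_k(N)$ be the least size of a union of $N$ progressions in $\Z$ of length $k$ with distinct positive differences.

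\begin{theorem}\label{thm:equiv}
The following statements are equivalent.
\begin{itemize}
\item[(i)] Conjecture \ref{conj:EP} holds.
\item[(ii)] For some $c>0$ we have $f(n,m)\le n^{1+o(1)}$ uniformly for $m\le\exp(n^c)$.
\item[(iii)] $h(n)\le n^{1+o(1)}$.
\item[(iv)] $g(N)\le N^{o(1)}$.
\item[(v)] For all $\eta,\varepsilon>0$, all large $N$ and all $k\ge N^\eta$ we have $u_k(N)\ge(kN)^{1-\varepsilon}$.
\item[(vi)] Conjecture \ref{conj:AK} holds.
\end{itemize}
\end{theorem}

The connection between the two subjects is not new. Ruzsa \cite{Ruzsa} and Green and Ruzsa \cite{GR} related multiples of primes in an interval to unions of progressions. Chen and Korsky \cite{CK} used such unions for their upper bound, and a construction from \cite{GR} for their lower bound. Theorem \ref{thm:equiv} turns these links into an equivalence and shows that the whole difficulty is already present at height $\exp(n^c)$.

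Conjecture \ref{conj:AK} implies the Kakeya conjecture for upper Minkowski dimension \cite{Bourgain,GR}. Bakshi, Conway, Koml\'os, Kuszmaul and Westover \cite{BCKKW} showed that it would follow from a uniform subpolynomial bound on the expected maximum load of linear hashing. Thus we obtain:

\begin{cor}
Conjecture \ref{conj:EP} implies that every Besicovitch set in $\R^d$ has upper Minkowski dimension $d$, for every $d$. A uniform subpolynomial bound for linear hashing, in the sense of \cite{BCKKW}, implies Conjecture \ref{conj:EP}.
\end{cor}

Over finite fields the Kakeya problem is solved, and one can say more. Let $L(n,q)$ be the least integer $L\ge0$ such that, for every $m\in\F_q[t]$, the interval $m+\{a:\deg a<n+L\}$ contains distinct multiples of all monic polynomials of degree at most $n$. For $n\ge1$ there are more than $q^n$ such polynomials, so $L(n,q)\ge1$.

\begin{theorem}\label{thm:ff}
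Let $n\ge1$. If $L$ is an integer with $q^L\ge2^{n+3}(n+1)\log q$, then $L(n,q)\le L$. On the other hand, if $n\ge16$, $q$ is odd and $q\le2^n/(6n)$, then $L(n,q)\ge2$.
\end{theorem}

So $L(n,q)=1$ once $q\ge Cn^22^n$, and for odd $q$ this threshold is sharp up to a power of $n$. For fixed $q$, in terms of $N=q^n$, intervals of size $N^{1+1/\log_2q+o(1)}$ suffice at every height.

Section \ref{sec:prelim} collects standard tools, and Section \ref{sec:short} contains a lemma on unions of progressions. Theorems \ref{thm:height} and \ref{thm:sieve} are proved in Section \ref{sec:height}, Theorem \ref{thm:equiv} in Section \ref{sec:equiv}, and Theorem \ref{thm:ff} in Section \ref{sec:ff}.

\section{Preliminaries}\label{sec:prelim}

Logarithms are natural unless a base is shown, and $p$ always denotes a prime. We write $X\lesssim Y$ for $X\le CY$, where $C$ is absolute unless stated otherwise.

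\subsection{Matchings and sieves}
By Hall's theorem, a finite bipartite graph has a matching covering its left side if and only if every set $D$ of left vertices has at least $|D|$ neighbors. Counting the edges which leave $D$ gives the usual special case.

\begin{lemma}\label{lem:hall}
Suppose that, for some $T>0$, all left degrees are at least $T$ and all right degrees are at most $T$. Then there is a matching covering the left side.
\end{lemma}

Call a positive integer \emph{$z$-rough} if it has no prime factor $p\le z$. Iwaniec \cite{Iwaniec} proved that, given $r\ge2$ primes, any $C(r\log r)^2$ consecutive integers include one which is divisible by none of them. Together with Chebyshev's bound this gives the following.

\begin{lemma}\label{lem:jacobsthal}
There is an absolute constant $C_0\ge1$ such that, for $z\ge2$, any $\lceil C_0z^2\rceil$ consecutive positive integers include a $z$-rough one.
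\end{lemma}

\subsection{Arbitrary and consecutive differences}
The next lemma is due to Green and Ruzsa \cite[Proposition 2.1]{GR}. We include the proof since the dependence on the length matters for us.

\begin{lemma}\label{lem:GR}
For $\ell\ge1$ and $N\ge2$ we have $K_\ell(N)\lesssim\ell^3(\log N)\,u_\ell(N)$.
\end{lemma}

\begin{proof}
Let $A$ have size $u_\ell(N)$ and contain an $\ell$-term progression with each difference in a set $D$ of size $N$. For a uniformly random $\theta\in[0,1)$, define $\phi:\Z\to\Z/N\Z$ by $\phi(x)=\lfloor N\theta x\rfloor$. If $\phi(y)=\phi(y')$ then $\theta(y-y')$ is within $1/N$ of an integer, and for $y\ne y'$ this has probability at most $2/N$. So for some $\theta$ at most $3N$ ordered pairs in $D^2$ have equal images. By Cauchy--Schwarz, $|\phi(D)|\ge N/3$.

For $0\le r<\ell$ we have
\[
\phi(x+ry)-\phi(x)-r\phi(y)\in\{0,\ldots,\ell-1\}\pmod N.
\]
Hence $A_1=\phi(A)-\{0,\ldots,\ell-1\}$ contains an $\ell$-term progression with each difference in $\phi(D)$, where repeated terms are allowed. Choosing $\lfloor3\log N\rfloor+1$ residues at random, we find a set $S$ of at most this size with $\phi(D)+S=\Z/N\Z$. Then
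\[
A_2=\bigcup_{s\in S}\bigcup_{0\le r<\ell}(A_1+rs)
\]
contains an $\ell$-term progression with every difference modulo $N$. Lift the first term of each progression to $[0,N)$ and its difference to $[1,N]$. All terms then lie in the preimage of $A_2$ in $[0,\ell N)$, which has at most $\ell^3|S||A|$ elements.
\end{proof}

\section{Unions of long progressions}\label{sec:short}

Conjecture \ref{conj:AK} does not reward long progressions, whereas Hall's condition requires a gain from their length. The following lemma supplies that gain. Restriction to a short random progression was used by Pohoata and Zakharov \cite{PZ} to strengthen sum-difference inequalities. Here the restriction is to an interval, found by bisection.

\begin{lemma}\label{lem:short}
For positive integers $N,k,\ell$ with $k\ge2\ell$ we have
\[
\frac{u_k(N)}{kN}\ge\frac1{16\,\ell\log_2(2kN)}\ \min_{1\le N'\le N}\frac{u_\ell(N')}{N'}.
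\]
\end{lemma}

\begin{proof}
Let $P_1,\ldots,P_N$ be progressions attaining $u_k(N)$. Enlarge their union to a set $A\subset\Z$ of size $2^s\le2u_k(N)$. Note that $1\le s\le\log_2(2kN)$. A \emph{block} is the intersection of $A$ with an interval. For a block $B$, the set $P_i\cap B$ consists of consecutive terms of $P_i$. Put
\[
W(B)=\sum_{i=1}^N\max\{|P_i\cap B|-\ell,\,0\},\qquad N(B)=\#\{i:|P_i\cap B|>\ell\}.
\]
Then $W(A)\ge kN/2$. If $B$ is cut into two blocks $B_1,B_2$ of equal size, then
\begin{equation}\label{eq:split}
W(B_1)+W(B_2)\ge W(B)-\ell N(B).
\end{equation}

Start with $B=A$. As long as $W(B)>2s\ell N(B)$, replace $B$ by the half on which $W$ is larger. Since $W$ vanishes on singletons, this stops after at most $s$ steps. By \eqref{eq:split}, each step multiplies $W(B)/|B|$ by at least $1-\frac1{2s}$. As $(1-\frac1{2s})^s\ge\frac12$, the final block satisfies
\[
\frac{2s\ell N(B)}{|B|}\ge\frac{W(B)}{|B|}\ge\frac{W(A)}{2|A|}\ge\frac{kN}{8u_k(N)}.
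\]
In particular $N'=N(B)$ is positive. The block $B$ contains $\ell$-term progressions with $N'$ distinct differences, so $|B|\ge u_\ell(N')$, and the lemma follows.
\end{proof}

\section{Proofs of Theorems \ref{thm:height} and \ref{thm:sieve}}\label{sec:height}

At large heights a single integer can be divisible by many of the numbers $1,\ldots,n$. In both proofs we discard part of the divisibility graph, so that Lemma \ref{lem:hall} applies to what remains.

\begin{proof}[Proof of Theorem \ref{thm:height}]
Fix $\varepsilon>0$. Implied constants in this proof may depend on $\sigma$ and $\varepsilon$, and $n$ is large. Put $c=\sigma^2/(1-\sigma)$ and $k=\lceil n^{\sigma+\varepsilon}\rceil$. Let $m\le\exp(n^c)$ and $I=(m,m+kn]$. For a positive integer $a$ define
\[
w(a)=\sum_{p\mid a}p^{-\sigma}.
\]
Any finite set $\mathcal P$ of primes satisfies
\begin{equation}\label{eq:primesum}
\sum_{p\in\mathcal P}p^{-\sigma}\le\sum_{i=1}^{|\mathcal P|}i^{-\sigma}\lesssim|\mathcal P|^{1-\sigma}.
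\end{equation}

Fix $d\le n$. There is a set $U$ of $k$ consecutive positive integers with $du\in I$ for all $u\in U$. Let $\mathcal P$ be the set of primes dividing some element of $U$. Then $|\mathcal P|\le k\log_2(m+kn)\lesssim kn^c$. A prime $p$ divides at most $k/p+1$ elements of $U$, so by \eqref{eq:primesum},
\[
\sum_{u\in U}w(u)\le k\sum_pp^{-1-\sigma}+\sum_{p\in\mathcal P}p^{-\sigma}\lesssim k+k^{1-\sigma}n^{\sigma^2}\lesssim k.
\]
The last step uses $k\ge n^\sigma$. By Markov's inequality, $w(u)\lesssim1$ for at least half of the elements of $U$. Also $d$ has at most $\log_2n$ prime factors, so $w(d)\lesssim(\log n)^{1-\sigma}$ by \eqref{eq:primesum}.

Call $a\in I$ \emph{good} if $w(a)\le C(\log n)^{1-\sigma}$, where $C=C(\sigma,\varepsilon)$ is large. Since $w(du)\le w(d)+w(u)$, every $d\le n$ has at least $k/2$ good multiples in $I$. On the other hand, Rankin's trick shows that a good $a$ satisfies
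\[
\#\{d\le n:d\mid a\}\le n^\sigma\sum_{d\mid a}d^{-\sigma}\le n^\sigma\prod_{p\mid a}\frac1{1-p^{-\sigma}}\le n^\sigma\exp\Big(\frac{w(a)}{1-2^{-\sigma}}\Big).
\]
The right side is at most $n^{\sigma+o(1)}\le k/2$. Lemma \ref{lem:hall} now matches $1,\ldots,n$ to distinct good multiples, so $f(n,m)\le kn$. This proves the first claim. If $m\le\exp(n^{o(1)})$, it applies with every fixed $\sigma>0$, which proves the second.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sieve}]
Note that $\lambda\ge2$. Define $z$ and $j$ by
\[
\log z=\sqrt{\tfrac12\log n\cdot\log(e\lambda)},\qquad j=\frac{\log n}{\log z}.
\]
Then $z\ge2$ and $(e\lambda)^j=z^2$. Put $H=n\lceil C_0z^2\rceil\lceil z^2\rceil$. Since $H\lesssim nz^4$, it suffices to show that $f(n,m)\le H$. By the greedy bound we may assume that $H\le n^2$.

Join $d\le n$ to $a\in(m,m+H]$ if $a=du$ with $u$ a $z$-rough integer. By Lemma \ref{lem:jacobsthal}, every $d$ has at least $z^2$ neighbors.

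Now fix $a$ and write $a=a_0a_1$, where $a_1$ is $z$-rough and all prime factors of $a_0$ are at most $z$. Every neighbor of $a$ has the form $a_0d_1$ with $d_1\mid a_1$ and $d_1\le n$. Since $a\le n^\lambda$, the number $s$ of prime factors of $a_1$, counted with multiplicity, is at most $\lambda j$. The divisor $d_1$ uses at most $j$ of them. So the degree of $a$ is at most
\[
\sum_{0\le i\le j}\binom si\le\lambda^j\sum_{i\ge0}\binom si\lambda^{-i}=\lambda^j\Big(1+\frac1\lambda\Big)^s\le(e\lambda)^j=z^2.
\]
Lemma \ref{lem:hall} completes the proof.
\end{proof}

\section{Proof of Theorem \ref{thm:equiv}}\label{sec:equiv}

Since $F(n)\le ng(n)$, statement (iv) implies (i), and (i) clearly implies (ii) and (iii). We prove that (vi) $\Rightarrow$ (v) $\Rightarrow$ (iv), and that (ii) and (iii) both fail if (vi) fails.

\medskip
\noindent\emph{(vi) implies (v).} Given $\eta,\varepsilon>0$, put $\delta=\min\{\eta,\varepsilon,1\}/10$ and $\ell=\lceil N^\delta\rceil$. For large $N$ and $k\ge N^\eta$ we have $k\ge2\ell$. Let $1\le N'\le N$. If $N'\le\ell$ then $u_\ell(N')\ge\ell\ge N'$. Otherwise $N'$ is large and $\ell\ge(N')^\delta$, so Conjecture \ref{conj:AK} gives $K_\ell(N')\ge(N')^{1-\delta}$. Using Lemma \ref{lem:GR} in the second case, we find that always
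\[
\frac{u_\ell(N')}{N'}\gtrsim\frac{N^{-4\delta}}{\log N}.
\]
Lemma \ref{lem:short} then gives
\[
u_k(N)\gtrsim\frac{kN^{1-5\delta}}{\log^2(2kN)}.
\]
As $5\delta\le\varepsilon/2$, it follows that $u_k(N)\ge(kN)^{1-\varepsilon}$ for large $N$.

\medskip
\noindent\emph{(v) implies (iv).} Fix $\eta>0$, let $N$ be large and put $k=\lceil N^\eta\rceil$. Take $d_1<\cdots<d_N$ and a set $I$ of $kd_N$ consecutive integers. The multiples of $d_i$ in $I$ include a $k$-term progression with difference $d_i$. So Hall's condition holds provided that $u_k(N')\ge N'$ for all $1\le N'\le N$. This is trivial for $N'\le k$. For $N'>k$, the number $N'$ is large and $k\ge(N')^\eta$, so it follows from (v) with $\varepsilon=\eta/(1+\eta)$. Hence $g(N)\le k$.

\medskip
\noindent\emph{If (vi) fails, so do (ii) and (iii).} In this case there are $\eta,\varepsilon>0$ and infinitely many $N$ with $K_k(N)\le N^{1-\varepsilon}$, where $k=\lceil N^\eta\rceil$. By shortening the progressions we may assume that $\eta\le\varepsilon/2$. Take a large such $N$, and let $\bar A\subset\Z/N\Z$ be the image of a set attaining $K_k(N)$.

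Let $\mathcal P$ be the set of primes in $(N/2,N]$. For each $p\in\mathcal P$ there is an integer $x_p\in[0,N)$ such that $x_p+rp$ lies in $\bar A$ modulo $N$ for all $0\le r<k$. Put
\[
H=\lfloor kN/2\rfloor-N\ge kN/4,\qquad J=(N,N+H].
\]
Suppose that $a\in J$ and $a=x_p+rp$ with $p\in\mathcal P$ and $r\in\Z$. Then $r>0$ and $rp\le kN/2<kp$, so $a$ lies in $\bar A$ modulo $N$. The number of such $a$ is therefore at most
\[
k|\bar A|\le2N^{1-\varepsilon/2}<|\mathcal P|.
\]
By the Chinese remainder theorem, choose $0\le m_0<\prod_{p\in\mathcal P}p\le4^N$ with $m_0\equiv-x_p\pmod p$ for all $p\in\mathcal P$. Put $m=m_0+N\le5^N$. Fewer than $|\mathcal P|$ integers in $(m,m+H]=m_0+J$ are divisible by a prime of $\mathcal P$. Hence $h(N)>H\ge N^{1+\eta}/4$, and (iii) fails.

Finally, fix any $c>0$, and put $b=\lceil(2N)^{1/c}\rceil$ and $n=bN$. The integers $bp$ with $p\in\mathcal P$ are at most $n$. Their multiples in $(bm,bm+bH]$ are obtained from the multiples of the primes $p$ in $(m,m+H]$ by scaling by $b$. Thus
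\[
f(n,bm)>bH\ge nN^\eta/4.
\]
For large $N$ we have $\log(bm)\le\log b+N\log5\le2N\le n^c$ and $n\le N^{2+1/c}$. So for infinitely many $n$ there is a height at most $\exp(n^c)$ at which $f$ exceeds $\frac14n^{1+\eta/(2+1/c)}$. Hence (ii) fails. \qed

\section{Distinct multiples of polynomials}\label{sec:ff}

We use the theorem of Dvir, Kopparty, Saraf and Sudan \cite{DKSS}: a subset of $\F_q^r$ which contains a line in every direction has at least $(q/2)^r$ elements. The standard random rotation argument (see \cite{EOT}) extends it to partial sets of directions.

\begin{lemma}\label{lem:ff}
Let $n\ge1$. If $E\subset\F_q^{n+1}$ contains lines in $N\ge1$ distinct directions, then
\[
|E|\ge\frac{qN}{2^{n+3}(n+1)\log q}.
\]
\end{lemma}

\begin{proof}
The number $M$ of all directions satisfies $3\le M\le2q^n$. Take the images of $E$ under $T=\lfloor(M/N)\log M\rfloor+1$ independent uniformly random invertible linear maps. The expected number of directions not represented by a line in any image is at most $Me^{-TN/M}<1$. So for some choice of maps the union of the images contains a line in every direction, and $T|E|\ge(q/2)^{n+1}$. It remains to note that
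\[
T\le2(M/N)\log M\le4q^n(n+1)(\log q)/N.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ff}]
Let $V\cong\F_q^{n+1}$ be the space of polynomials of degree at most $n$. The hypothesis of the first claim forces $L\ge1$, and the interval $I=m+\{a:\deg a<n+L\}$ is a disjoint union of $q^{L-1}$ cosets of $V$.

Let $D$ be a nonempty set of monic polynomials of degree at most $n$. By division with remainder, each coset of $V$ contains a multiple $x$ of each $d\in D$. It then contains the whole line $x+\F_qd$ of multiples. Distinct monic polynomials span distinct directions. Applying Lemma \ref{lem:ff} in each coset, we see that at least
\[
q^{L-1}\cdot\frac{q|D|}{2^{n+3}(n+1)\log q}\ge|D|
\]
elements of $I$ are divisible by a member of $D$. Hall's theorem gives $L(n,q)\le L$.

For the second claim we use the well-known quadratic Kakeya set (see \cite{SS}). Let $D$ be the set of monic irreducible polynomials of degree $n$, so that $|D|\ge q^n/(2n)$. For
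\[
d=t^n+\sum_{i<n}y_it^i\in D,\qquad\text{put}\qquad x_d=\sum_{i<n}y_i^2t^i.
\]
Choose $m$ with $m\equiv-x_d\pmod d$ for all $d\in D$. The multiples of $d$ in $m+V$ are the polynomials
\[
m+x_d+rd=m+rt^n+\sum_{i<n}(y_i^2+ry_i)t^i,\qquad r\in\F_q.
\]
Since $q$ is odd, $y^2+ry$ takes $(q+1)/2$ values for each fixed $r$. So at most $q\big(\frac{q+1}2\big)^n$ elements of $m+V$ are divisible by a member of $D$. This is less than $|D|$ provided that
\[
2nq(1+1/q)^n<2^n.
\]
For $n\le q\le2^n/(6n)$ this holds because $2e<6$. For $3\le q<n$ it holds because $2n^2<(3/2)^n$ when $n\ge16$. Thus Hall's condition fails in $m+V$, and $L(n,q)\ge2$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BCKKW} A. Bakshi, A. Conway, H. Koml\'os, W. Kuszmaul and A. Westover, \emph{Lower bounds for linear hashing via arithmetic Kakeya}, arXiv:2608.24866.

\bibitem{Bloom} T. F. Bloom, \emph{Erd\H{o}s problems}, \url{https://www.erdosproblems.com}.

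\bibitem{Bourgain} J. Bourgain, \emph{Remarks on Montgomery's conjectures on Dirichlet sums}, Geometric Aspects of Functional Analysis (1989--90), Lecture Notes in Math. 1469, Springer, 1991, 153--165.

\bibitem{CK} K. Chen and S. Korsky, \emph{Improved bounds for distinct multiples in intervals}, arXiv:2607.26450.

\bibitem{vD} W. van Doorn, \emph{On the length of an interval that contains distinct multiples of the first $n$ positive integers}, Integers 26 (2026); arXiv:2601.16972.

\bibitem{DKSS} Z. Dvir, S. Kopparty, S. Saraf and M. Sudan, \emph{Extensions to the method of multiplicities, with applications to Kakeya sets and mergers}, SIAM J. Comput. 42 (2013), 2305--2328.

\bibitem{EOT} J. S. Ellenberg, R. Oberlin and T. Tao, \emph{The Kakeya set and maximal conjectures for algebraic varieties over finite fields}, Mathematika 56 (2010), 1--25.

\bibitem{Erdos} P. Erd\H{o}s, \emph{Some of my forgotten problems in number theory}, Hardy--Ramanujan J. 15 (1992), 34--50.

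\bibitem{EP} P. Erd\H{o}s and C. Pomerance, \emph{Matching the natural numbers up to $n$ with distinct multiples in another interval}, Indag. Math. 42 (1980), 147--161.

\bibitem{ES} P. Erd\H{o}s and J. Sur\'anyi, \emph{Megjegyz\'esek egy versenyfeladathoz}, Mat. Lapok 10 (1959), 39--48.

\bibitem{GP} S. Gilboa and R. Pinchasi, \emph{On the union of arithmetic progressions}, SIAM J. Discrete Math. 28 (2014), 1062--1073.

\bibitem{GR} B. Green and I. Z. Ruzsa, \emph{On the arithmetic Kakeya conjecture of Katz and Tao}, Period. Math. Hungar. 78 (2019), 135--151.

\bibitem{Iwaniec} H. Iwaniec, \emph{On the problem of Jacobsthal}, Demonstratio Math. 11 (1978), 225--231.

\bibitem{KT} N. H. Katz and T. Tao, \emph{New bounds for Kakeya problems}, J. Anal. Math. 87 (2002), 231--263.

\bibitem{Kominers} S. D. Kominers, \emph{Long intervals without distinct multiples of the first $n$ positive integers}, arXiv:2607.10431.

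\bibitem{PZ} C. Pohoata and D. Zakharov, \emph{Generalized arithmetic Kakeya}, arXiv preprint, 2024.

\bibitem{Ruzsa} I. Z. Ruzsa, \emph{Few multiples of many primes}, Studia Sci. Math. Hungar. 30 (1995), 123--125.

\bibitem{SS} S. Saraf and M. Sudan, \emph{An improved lower bound on the size of Kakeya sets over finite fields}, Anal. PDE 1 (2008), 375--379.

\end{thebibliography}

\end{document}
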